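\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\cW}{\mathcal W}
\newcommand{\lead}[1]{\medskip\noindent{\bf #1}}
\DeclareMathOperator{\as}{as}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A polylogarithmic bound on the girth of a bipartite distance-regular graph with a short tail}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bannai and Ito proved that the girth of a bipartite distance-regular graph is bounded in terms of its valency $k\ge3$. We show that the girth is at most a fixed power of $\log k$, unless the intersection array ends in a long string of columns with $b_i=1$. When the girth is at least 14, the diameter obeys a bound of the same form. The proof applies a method from transcendence theory to the eigenvalues of the graph.
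\end{abstract}

\section{Introduction}

We shall establish the following bound.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $G$ be a bipartite distance-regular graph with valency $k\ge3$, diameter $D$ and girth $g$, and suppose that $c_{D-1}\ne k-1$. Then
\[ g\le(\log k)^C . \]
If moreover $g\ge14$, then $D\le(\log k)^C$.
\end{theorem}

\noindent Logarithms are natural. The folded cubes show that the second statement needs some assumption on the girth. The assumption on $c_{D-1}$ is weakened in Theorem \ref{strong}.

In their proof of Biggs' conjecture on resistances, Markowsky and Koolen \cite{MK} had to control how long an intersection array can be, and they hoped that their theorem would help to exclude arrays. The basic problem of this kind is to bound $D$ in terms of $k$. Combinatorial arguments reduce it to bounding the head $h$ of the array, which for a bipartite graph is $g/2-1$. Ivanov \cite{Iv} proved $D\le4^kh$ in general. For bipartite graphs Terwilliger \cite{T1} proved $D=O(hk)$, and Chen \cite{Ch} has recently obtained $D=O(h\log k)$ when $c_{h+1}>2$. None of these results bounds $h$. That $h$ is bounded in terms of $k$ is the Bannai--Ito conjecture, proved for bipartite graphs in \cite{BI} and in general in \cite{BDKM}. Those arguments keep $k$ fixed and, as far as we know, do not give even a polynomial bound. For background see \cite{BCN} and \cite{DKT}.

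From \cite{BI} and \cite{BDKM} we take the ideas of using the equal multiplicities of conjugate eigenvalues, and of studying the interval of eigenvalues that belongs to a repeated column. For fixed $k$, the eigenvalues crowd together as $h$ grows, and so must have large degree. When $k$ exceeds every power of $h$, however, there is room for all of them to be integers. We use instead the fact that, near an end of such an interval, the $j$th eigenvalue is an analytic and transcendental function of $j$. Our count of the algebraic points on its graph follows the auxiliary polynomial method of Bombieri and Pila \cite{BP}, Masser \cite{Ma} and Wilkie \cite{Wi}. We do not settle whether the girth has an absolute bound, and we do not treat non-bipartite graphs or long tails.

Section 2 fixes notation and Section 3 contains estimates for standard sequences. Section 4 gives two combinatorial bounds, and Section 5 gives the transcendence argument. The theorem is proved in Section 6, and Section 7 records some consequences.

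\section{Distance-regular graphs}

The unproved facts in this section are standard; see \cite[Chapter 4]{BCN}. Let $K_i(x)$ be the set of vertices at distance $i$ from $x$ in a finite connected graph $G$. The graph is {\em distance-regular} if each vertex of $K_i(x)$ has $c_i$ neighbors in $K_{i-1}(x)$ and $b_i$ in $K_{i+1}(x)$, these numbers depending only on $i$.

Throughout, $G$ is distance-regular and bipartite, with $n$ vertices, adjacency matrix $A$ and valency $k=q+1\ge3$. Thus $b_i+c_i=k$, the $c_i$ increase weakly from $c_0=0$ to $c_D=k$, and $c_{D-i}\le b_i$. We write $k_i=|K_i(x)|$ and $e_i=k_ib_i=k_{i+1}c_{i+1}$. We also write $p^l_{ij}=|K_i(x)\cap K_j(z)|$ when $d(x,z)=l$.

The {\em head} $h$ is the number of indices with $c_i=1$, and the {\em tail} $t$ is the number with $b_i=1$. So $t=0$ exactly when $c_{D-1}\ne k-1$. The girth is $2h+2$, and a non-backtracking walk of length at most $h$ is the unique geodesic between its ends. We use the theorem of \cite{BI} that there are only finitely many $G$ for each $k\ge3$.

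For $0<i<D$ put $\ga_i=\min(b_i,c_i)$ and $\alpha_i=\sqrt{b_ic_i}$. Then
\begin{equation}\label{alpha}
\alpha_i^2\asymp k\ga_i,\qquad \alpha_i^2-\alpha_j^2=(\ga_i-\ga_j)(k-\ga_i-\ga_j).
\end{equation}
A {\em run} is a maximal interval of such indices on which $c_i$ is constant. Its {\em length} is its number of indices, and its {\em size} is the common value of $\ga_i$. It is {\em early} if $c_i<b_i$ and {\em late} if $c_i>b_i$. We also call the run $[1,h]$ the head.

The {\em standard sequence} of a real number $\theta$ is defined by $u_0=1$, $u_1=\theta/k$ and
\begin{equation}\label{rec}
c_iu_{i-1}+b_iu_{i+1}=\theta u_i\qquad(0<i<D).
\end{equation}
Put $y_i=\sqrt{k_i}\,u_i$. The distance-$i$ matrix of $G$ is $\sqrt{k_i}\,y_i(A)$. The distinct eigenvalues of $G$ are those of the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt{\beta_i}$, where $\beta_i=b_{i-1}c_i$. The eigenvectors of this matrix are $(y_0(\theta),\dots,y_D(\theta))$, and $y_i$ is a positive multiple of the characteristic polynomial of its leading $i\times i$ block. Hence the zeros of $y_i$ are real and symmetric about $0$, and the number exceeding $\theta$ is the number of sign changes in $y_0(\theta),\dots,y_i(\theta)$.

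The {\em weight} $w_\theta$ of an eigenvalue is its multiplicity divided by $n$. We have
\[ 1/w_\theta=\sum_iy_i(\theta)^2,\qquad \sum_\theta w_\theta y_i(\theta)^2=1 . \]
The projection $E_\theta$ onto the eigenspace has $(x,z)$-entry $w_\theta u_{d(x,z)}(\theta)$. Eigenvalues are algebraic integers, and the conjugates of an eigenvalue are eigenvalues of the same weight.

Finally, set $\La=\log(kD)$ and $\ep=10^{-3}$. Implied constants are absolute.

\section{Standard sequences on bipartite graphs}

Let $0<\theta\le k$, and let $c_-\le c_+$ be the roots of $c(k-c)=\theta^2/4$. Call $i$ {\em initial} if $c_i\le c_-$, {\em oscillatory} if $c_-\le c_i\le c_+$, and {\em final} if $c_i\ge c_+$. Thus $i$ is oscillatory when $\theta\le2\alpha_i$. For a solution of (\ref{rec}) put $U_i=\sqrt{e_i}\,(u_i,u_{i+1})$. A single step changes $|U_i|$ by a factor $e^{O(\La)}$. The results of this section apply equally to the {\em reversed array}, obtained by exchanging $i$ with $D-i$ and $b$ with $c$.

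\begin{lemma}\label{seq}
{\rm(i)} If $i$ is initial, the standard sequence satisfies $u_{i+1}/u_i\ge\theta/(2c_+)$. The $y_i$ are positive and nondecreasing on the initial indices. If $\theta\ge2\sqrt q$, then $y_{i+1}/y_i\ge\theta/(2\sqrt q)$ for $i<h$.

{\rm(ii)} Across an interval of oscillatory indices, any nonzero real solution of {\rm(\ref{rec})} changes sign $\frac1\pi\sum\arccos(\theta/2\alpha_i)+O(\La)$ times, and $|U_i|$ changes by a factor $e^{O(\La)}$.
\end{lemma}

\begin{proof}
Put $Q_c(a,a')=ca^2-\theta aa'+(k-c)a'^2$.

(i) Let $\tau=\theta/(2c_+)=\sqrt{c_-/c_+}\le1$. Then $Q_c(1,\tau)$ is nondecreasing in $c$ and vanishes at $c_-$. We have $u_1/u_0\ge\tau$. If $i$ is initial and $u_i/u_{i-1}\ge\tau$, then $b_iu_{i+1}/u_i\ge\theta-c_i/\tau\ge b_i\tau$. The other assertions follow from $y_{i+1}/y_i\ge\tau\sqrt{b_i/c_{i+1}}$.

(ii) On one run, $(b/c)^{i/2}u_i$ satisfies the Chebyshev recurrence, and both claims are clear. We may therefore discard the runs, at most two, with $c$ within less than $1/2$ of $c_-$ or $c_+$. On the other runs $Q_c$ has trace $k$ and determinant $(c-c_-)(c_+-c)\ge1/4$.

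Write $\theta=2\sqrt{bc}\cos\varphi$ and $\zeta_c(a,a')=\sqrt b\,a'-\sqrt c\,e^{-\mathrm i\varphi}a$. Then $|\zeta_c|^2=Q_c$, and $\im\zeta_c$ has the sign of $a$. For $c=c_i$, (\ref{rec}) says that $\zeta_c(U_i)=e^{\mathrm i\varphi}\zeta_c(U_{i-1})$. Since $Q_c$ is affine in $c$ and nonnegative at $c_\pm$, for $c<c'$ we have
\[ \frac{c_+-c'}{c_+-c}\le\frac{Q_{c'}}{Q_c}\le\frac{c'-c_-}{c-c_-}. \]
Let $\kappa^2$ be the ratio of these two bounds. The real-linear map $\zeta_c\mapsto\zeta_{c'}$ preserves the positive axis and the upper half-plane, and its singular values have ratio at most $\kappa$. It therefore changes arguments by $O(\log\kappa)$. The bounds telescope, so all changes of run together alter $\log|\zeta|$ and $\arg\zeta$ by $O(\log k)$.
\end{proof}

Write $\as(a)=\arcsin(\min(a,1))$.

\begin{lemma}\label{count}
For $0\le\theta<\theta'$, the number of zeros of $y_j$ between $\theta$ and $\theta'$ is
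\[ \frac1\pi\sum_{0<i<j}\big(\as(\theta'/2\alpha_i)-\as(\theta/2\alpha_i)\big)+O(\La). \]
With $j=D$, the same expression counts the distinct eigenvalues of $G$.
\end{lemma}

\begin{proof}
We count sign changes. There are none on the initial indices. On the final indices the reversed array provides a positive solution, and the ratio of any solution to this one is monotone, so there is at most one. Now use Lemma \ref{seq}(ii), and interlacing for the last statement.
\end{proof}

\begin{lemma}\label{grow}
Let $j$ be the last initial index for $\theta$. Then $|y_i(\theta)|\le e^{O(\La)}y_j(\theta)$ whenever $c_i\le c_+$, and for all $i$ if $\theta$ is an eigenvalue. Also $y_i(\theta')\ge(\theta'/\theta)^iy_i(\theta)$ for $i\le j$ and $\theta'\ge\theta$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{seq}. For an eigenvalue, the standard sequence is proportional to that of the reversed array, so $|y_i|$ is nonincreasing on the final indices. For $i\le j$ the zeros of $y_i$ are symmetric and lie in $(-\theta,\theta)$, which gives the last claim.
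\end{proof}

\section{The diameter and the early runs}

For $c_{h+1}>2$ the diameter bound below is due to Chen \cite{Ch}. We give a proof that also covers $c_{h+1}=2$. Its first part uses the orthogonality behind Terwilliger's tree bound \cite{T2}.

\begin{proposition}\label{diam}
If $h\ge6$, then only $O(\La)$ indices have $\ga_i>\ep k$, and $D=O(h\log k)$.
\end{proposition}

\begin{proof}
We may assume that $D\ge h+2$ and, by \cite{BI}, that $k$ is large.

Let $\theta\in[2\sqrt k,k/2]$ be an eigenvalue, and represent the vertices by unit vectors with $\langle\hat x,\hat z\rangle=u_{d(x,z)}$. Put $s=\lfloor h/2\rfloor-1\ge h/4$, and fix vertices $z$ and $v\in K_{h+1-s}(z)$. There are $q^s$ paths of length $s$ from $v$ to $K_{h+1}(z)$. At the end $x$ of each, choose a neighbor $x'\in K_h(z)$ off the path and a neighbor $x''\in K_{h+2}(z)$. Since $2s+2\le h$, the vectors $\hat x'-\hat x''$ are mutually orthogonal. Bessel's inequality for $\hat z$ gives $q^s(u_h-u_{h+2})^2\le4$.

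By (\ref{rec}) and induction, $\theta/2k\le u_{i+1}/u_i\le\theta/q$ for $i\le h$. Hence
\[ u_h-u_{h+2}=\frac{ku_h-\theta u_{h+1}}{b_{h+1}}\ge\frac{u_h}2\ge\frac12\Big(\frac{\theta}{2k}\Big)^h , \]
and so $\theta\le4kq^{-1/8}$. Thus no eigenvalue lies in $[\ep k/2,\ep k]$. Each index with $\ga_i>\ep k$ contributes $\gg1$ to the count of Lemma \ref{count} for this interval, which proves the first claim.

Since $c_{D-i}\le b_i$, it now suffices to show the following: if $i>h$, $c=c_i$ and $c'=c_{i+2h}\le\ep k$, then $c'\ge5c/4$. Suppose not, and now put $s=\lfloor h/4\rfloor$.

If $d(x,z)=h$, the relation ``at distance $h$'' between $K_1(x)\cap K_{h+1}(z)$ and $K_1(z)\cap K_{h+1}(x)$ is regular of degree $c_{h+1}-1\ge1$. Fix a perfect matching $\pi_{xz}$ in it, for each such ordered pair.

Consider triples $(o,v,z_0)$ with $d(o,v)=i+2s$, $d(v,z_0)=h-s$ and $d(o,z_0)=i+s+h$. Call a path {\em descending} if each step approaches $o$. Let $p$ be a descending path of length $2s$ from $v$, with second half $x_0,\dots,x_s$. Then $z_{j+1}=\pi_{x_jz_j}(x_{j+1})$ defines a descending path $z_0,\dots,z_s$. This path depends only on $p$ and $z_0$, and together with $x_0$ it determines $x_1,\dots,x_s$. Call two different choices of $p$ {\em partners} if they give the same path from $z_0$. For each triple there are at least $c^{2s}$ choices of $p$, and at most $c'^s$ descending paths of length $s$ from $z_0$. So the average number of partners of $p$ is at least $(4c/5)^s-1$.

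Now fix $p$ and $z_0$, and let $o$ vary. The number of choices for $o$ is
\[ p^{h+s}_{i,\,i+h+s}=k_i\prod_{0\le j<h+s}\frac{b_{i+j}}{b_j}\ge k_i(1-\ep)^{8s}. \]
A partner leaves $p$ at the vertex $j$ steps before $x_0$, for some $1\le j\le s$. Given $j$ there are at most $k^j$ candidates, independently of $o$. A candidate ends at distance $2m$ from $x_s$, where $m=s+j$. The number of $o$ for which it is descending is therefore at most
\[ p^{2m}_{ii}=k_i\,p^i_{i,2m}/k_{2m}\le k_i(4kc'/q^2)^m\le k_i(5c'/k)^m . \]
Here we bounded $p^i_{i,2m}$ by counting walks with $m$ steps up and $m$ steps down. The average number of partners is thus at most $(1-\ep)^{-8s}\cdot2(5c')^s(5\ep)^s\le2(c/31)^s$. As $c\ge2$, this contradicts the lower bound.
\end{proof}

From now until the end of the proof of Theorem \ref{strong}, $G$ runs through a sequence of graphs with
\begin{equation}\label{regime}
h\to\infty,\qquad \log k=h^{o(1)},
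\end{equation}
and assertions are made for all sufficiently late members. Then $k\to\infty$ by \cite{BI}. By Proposition \ref{diam}, $D=h^{1+o(1)}$ and $\log h\le\La=h^{o(1)}$.

\begin{proposition}\label{early}
An early run of size $\ga$, with $2\le\ga\le h^{0.49}$, has length less than $h^{1/4}$.
\end{proposition}

\begin{proof}
Suppose otherwise, so that $\ga\le\ep k$. Let the run begin at $I$, and put $\alpha=\alpha_I$ and $m=\lfloor h^{1/4}/3\rfloor$. Since $\sum w_\theta\theta^2=k$, the eigenvalues with $|\theta|\le2\sqrt q$ have total weight at least $1/2$. For them $|U_I|\ge e^{-O(\La)}$, by Lemma \ref{seq}(ii). Hence we can choose $a\in\{I,I+1\}$ with $\sum w_\theta|y_a(\theta)|\ge e^{-O(\La)}$.

Fix $x_0,z_0$ at distance $a$. Let $X$ be the component of $x_0$ in the subgraph induced on $\{x:a\le d(x,z_0)\le a+m\}$, and define $Z\ni z_0$ symmetrically. We claim that
\begin{equation}\label{add}
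d(x,z)=d(x,z_0)+d(x_0,z)-a\qquad(x\in X,\ z\in Z).
\end{equation}
Use induction along paths from $x_0$ and $z_0$. Let $x\sim x'$ and $z\sim z'$, and suppose that three of the four distances obey (\ref{add}). The fourth can fail only if, after relabeling, $d(x,z)=d(x',z')=i$ and $d(x',z)=d(x,z')=i+1$, with $i$ and $i+1$ in the run. But then $K_1(z)\cap K_i(x')$ contains both $K_1(z)\cap K_{i-1}(x)$ and $z'$. This gives $c_{i+1}>c_i$, which is false.

Let $X_0=X\cap K_a(z_0)$ and $Z_0=Z\cap K_a(x_0)$. By (\ref{add}), all pairs in $X_0\times Z_0$ are at distance $a$. Thus
\[ |X_0||Z_0|\sum_\theta w_\theta|u_a(\theta)|=\sum_\theta|\langle1_{X_0},E_\theta1_{Z_0}\rangle|\le\sqrt{|X_0||Z_0|}. \]
By symmetry we may assume that $|X_0|\le e^{O(\La)}\sqrt{k_a}$.

Let $r\in\{I-2,I-1\}$ be even, and let $\theta_0=2\sqrt{(\ga-1)(k-\ga+1)}$. Then $r$ is initial for $\theta_0$, so $y_r(\theta_0)\ge1$. Lemma \ref{grow} gives $|y_r(\theta)|\le e^{O(\La)}y_r(\theta_0)$ for $|\theta|\le\theta_0$, and hence
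\[ y_r(\theta)\ge y_r(\theta_0)\big((\theta/\theta_0)^r-e^{O(\La)}\big)\quad\text{for all real }\theta. \]
Counting only walks that stay in $X$, and using the largest eigenvalue of a path on $m+1$ vertices, we get
\[ \langle1_{X_0},A^r1_{X_0}\rangle\gg|X_0|\,m^{-3}\Big(2\alpha\cos\frac\pi{m+2}\Big)^r\ge|X_0|\,\theta_0^re^{2\sqrt h}. \]
The last step uses $\log(2\alpha/\theta_0)\gg1/\ga\ge h^{-0.49}$ and $r\ge h-1$. Therefore
\[ |X_0|^2\ge\sqrt{k_r}\,\langle1_{X_0},y_r(A)1_{X_0}\rangle\ge\sqrt{k_r}\,|X_0|\,e^{\sqrt h}. \]
Since $k_a\le k^3k_r$, this contradicts the upper bound on $|X_0|$.
\end{proof}

\section{Eigenvalues near the edge of a run}

Fix a run $[I,I']$ of length $\ell\ge\sqrt h$ and size $\ga$, which is either the head or a late run with $\ga\ge2$. Then $\ga\le\ep k$. Put $\alpha=\alpha_I$, and use the variables
\[ \theta=\alpha x,\qquad x=z+z^{-1},\qquad z=e^{\mathrm i\phi}. \]
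Let $M_L(x)=\sqrt{\beta_I}\,y_{I-1}(\theta)/(\alpha y_I(\theta))$. This is an odd function. By the spectral theorem and the Christoffel--Darboux formula,
\begin{equation}\label{weyl}
M_L(x)=\sum_m\frac{\rho_m}{x-x_m},\quad \rho_m>0,\quad\sum_m\rho_m=\frac{\beta_I}{\alpha^2}\ne1,\qquad -y_I^2M_L'=\sum_{i<I}y_i^2 .
\end{equation}
Define $M_R$ in the same way from the reversed array. Put
\[ R(z)=\frac{z-M_L}{z^{-1}-M_L}\cdot\frac{z-M_R}{z^{-1}-M_R},\qquad S(z)=z^{2\ell-2}R(z),\qquad N=\frac{\log S}{2\pi\mathrm i}. \]
The rational function $S$ is even and has modulus 1 on the unit circle. The set $\Sigma$ of its finite zeros and poles has $O(D)$ elements.

For $0<\phi<\pi$ and $0\le j<\ell$, (\ref{rec}) gives
\begin{equation}\label{sine}
y_{I+j}=y_I\,\im\big(z^j(z-M_L)\big)/\sin\phi .
\end{equation}
Matching this with the solution from the other end, we see that $\theta$ is an eigenvalue exactly when $z^{\ell-1}(z-M_L)(z-M_R)$ is real, that is, when $N$ is an integer. With $\Pi_L=1-xM_L+M_L^2$, and $\Pi_R$ defined likewise, differentiation gives
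\begin{equation}\label{phase}
\pi\frac{dN}{d\phi}=\ell+\sum_{j\in\{L,R\}}\frac{1-M_j^2-(4-x^2)M_j'}{2\Pi_j}.
\end{equation}
At an eigenvalue, sum the squares in (\ref{sine}) and use (\ref{weyl}) on both sides of the run. The result is
\begin{equation}\label{weight}
\frac1{w_\theta}=\cW(x),\qquad\text{where}\quad \cW(x)=\frac{2y_I^2\Pi_L}{4-x^2}\,\pi\frac{dN}{d\phi}.
\end{equation}
At poles of $M_L$ or $M_R$, these statements hold after clearing denominators.

\begin{lemma}\label{good}
Let $h^{-1}\le\si\le h^{-1/10}$ and $\La\le P\le h$. Suppose that $M_L$ and $M_R$ have at most $P$ poles with $|x-2|\le100\si^2$. Then $\Sigma$ has $O(P)$ points with $|z-1|\le5\si$.

Put $r=\si/(P\La^2)$, and cut $[\si/2,\si]$ into equal intervals of length between $r/200$ and $r/100$. Then at least half of them are {\em good}, in the sense that $N(\phi)$ is analytic within distance $r/2$ of the midpoint and there satisfies
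\[ \pi N'(\phi)=\ell+O(1/r),\qquad N''(\phi)=O(1/r^2). \]
\end{lemma}

\begin{proof}
For $M=M_L$ or $M_R$, let $p(x)=\prod(x-x_m)/(100\si^2)$, the product being over the poles in question. Put $F(\phi)=p(x)(z-M(x))$. Then $F$ is analytic, and $|F|\le e^{O(P)}$, for $|\phi|\le9\si$. By Chebyshev's bound for monic polynomials, $|F|\ge|p|\sin\phi\ge e^{-O(P)}$ somewhere on $[\si/2,\si]$. By Jensen's formula, $F$ has $O(P)$ zeros with $|\phi|\le6\si$.

The corresponding factor of $R$ is $F(\phi)/F(-\phi)$. Dividing out these zeros and applying the Borel--Carath\'eodory inequality, we obtain
\[ 2\pi\mathrm iN'(\phi)=2\mathrm i\ell+\sum_m\frac{\pm1}{\phi-\phi_m}+O(P/\si)\qquad(|\phi|\le2\si), \]
with $O(P)$ terms and an analytic error. The integral of $\sum_m\min(|\phi-\phi_m|^{-1},2/r)$ over $[\si/2,\si]$ is $O(P\La)$. Thus $\sum_m|\phi-\phi_m|^{-1}\le1/r$ outside a set of measure $O(\si/\La)$. Every interval containing a point where this holds is good.
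\end{proof}

In particular, if $\ell r\to\infty$, then a good interval contains $\asymp\ell r$ values of $\phi$ that give eigenvalues.

All indices with $\ga_i>\ga$ lie on one side of the run: the right side for the head, and the left for a late run. Let $M$ be the function $M_R$ or $M_L$ belonging to that side, and let $M_*$ be the other. By Lemma \ref{count}, $M$ has $\Phi(\vr)+O(\La)$ poles in $[2,2\cosh\vr]$, where
\begin{equation}\label{Phi}
\begin{split}
\Phi(\vr)&=\frac1\pi\sum_{\ga_i>\ga}\Big(\as\big(\tfrac{\alpha}{\alpha_i}\cosh\vr\big)-\as\big(\tfrac\alpha{\alpha_i}\big)\Big)\\
&\asymp\sum_{\ga_i>\ga}\min\Big((\cosh\vr-1)\sqrt{\tfrac{\ga}{\ga_i-\ga}},\ \sqrt{\tfrac{\ga_i-\ga}{\ga_i}}\Big).
\end{split}
\end{equation}
The second line follows from (\ref{alpha}).

If $\Phi(\vr)=\La^2$ has a solution with $2\alpha\cosh\vr\le k/10$, let $\vr$ be the least positive one. Otherwise call the run {\em isolated}, and put $\vr=1$. For an isolated run $\Phi(\infty)=O(\La^2)$, because only $O(\La)$ indices have $2\alpha_i>k/10$. In both cases $e^{-O(\La)}\le\vr=O(\La)$.

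Put $\vr'=\vr+\min(\vr,1)$, and let $f$ be the number of indices with $\alpha<\alpha_i<\alpha\cosh\vr'$. From (\ref{Phi}) and (\ref{alpha}),
\begin{equation}\label{f}
\Phi(\vr')=O(\La^2),\qquad f=O(\La^2\sqrt\ga),\qquad f=0\ \text{ if }\ \vr^2=o(1/\ga).
\end{equation}
The next proposition is the heart of the proof.

\begin{proposition}\label{trans}
In the setting of Lemma \ref{good}, let $d=h^{o(1)}$. Let $B$ be the number of eigenvalues of degree at most $d$ for which $\phi$ lies in a given good interval. Then
\[ B\le h^{o(1)}\big(P+(1+f)(1+\vr/\si)\big). \]
\end{proposition}

\begin{proof}
{\em Step 1: an auxiliary function.} Let $z_1$ correspond to the midpoint of the interval. On the disc $|z-z_1|\le r/3$ choose the branch of $N$ with $0\le N(z_1)<1$, so that $|N|\le e^{O(\La)}$ there. Put $L=\lceil(d\La)^4\rceil=h^{o(1)}$ and $V=\lfloor L^{4/3}\rfloor$.

Consider the polynomials $Q$ of degree less than $L$ in each of two variables, with integer coefficients in $[0,e^L]$. There are at least $e^{L^3}$ of them, and $|Q(N,\theta)|\le e^{O(L\La)}$ on the disc. Expand $Q(N,\theta)$ in powers of $3(z-z_1)/r$. To precision $2^{-V}$, the first $V$ coefficients can take only $e^{O(V^2)}$ sets of values. Subtracting two polynomials gives $Q\ne0$ such that $F=Q(N,\theta)$ satisfies $|F|\le2^{-V}e^{O(L\La)}$ for $|z-z_1|\le r/6$.

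At each of the $B$ points, $N$ is an integer, so $F$ is an algebraic integer of $\mathbb Q(\theta)$. Its norm has modulus at most $2^{-V}e^{O(dL\La)}<1$, so it is zero. By Schwarz's lemma,
\begin{equation}\label{small}
|F|\le2^{-B}e^{O(L\La)}\qquad(|z-z_1|\le r/10).
\end{equation}

{\em Step 2: a Wronskian.} Let $W$ be the Wronskian, with respect to $z$, of the $s=4L^2$ functions $N^az^b$ with $0\le a,b<2L$. It is unchanged when constants are subtracted from $N$ and $z$. Subtracting their values at the point of evaluation shows that $W$ is an integer polynomial in the derivatives $N^{(j)}$ with respect to $z$, for $1\le j<s$. Each monomial has $\sum a$ factors, whose orders add up to $\omega=\binom s2-\sum b$; both sums run over the $s$ functions. The moduli of the coefficients have sum at most $\exp(L^{O(1)})$.

Now $dN/dz$ is a sum of simple fractions over $\Sigma$. So $W$ is a rational function, its finite poles lie in $\Sigma$ and have order at most $\omega=h^{o(1)}$, and
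\begin{equation}\label{upper}
|W(z)|\le\exp(h^{o(1)})\dist(z,\Sigma)^{-\omega}.
\end{equation}
Near $z_0\in\Sigma$ we have $N=\kappa\log(z-z_0)+{}$(analytic), with $|\kappa|\ge1/(2\pi)$. Hence
\begin{equation}\label{pole}
W\sim c\,\kappa^{\sum a}(z-z_0)^{-\omega}.
\end{equation}
Here $cz^{-\omega}$ is the Wronskian of the linearly independent functions $(\log z)^az^b$, so $c$ is a nonzero integer.

The function $z^LF$ is a linear combination of the $N^az^b$. One coefficient of the highest power of $z$ has modulus at least 1. We may use $z^LF$ in place of that column of $W$. Then (\ref{small}) and Cauchy's estimates give $|W|\le2^{-B}\exp(h^{o(1)})$ for $|z-z_1|\le r/20$.

Multiply $W$ by $((z-z_m)/10\si)^\omega$ for each of the $O(P)$ points $z_m\in\Sigma$ with $|z_m-1|\le5\si$. By (\ref{upper}), the product is analytic and at most $\exp(h^{o(1)})$ in modulus for $|z-z_1|\le3\si$. The three circles theorem, with radii $r/20$, $2\si$ and $3\si$, yields an absolute $\eta>0$ with
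\begin{equation}\label{arc}
\log|W(z)|\le-\eta B/\La+h^{o(1)}P\big(1+\log^+(1/\dist(z,\Sigma))\big)\qquad(|z-1|\le\si).
\end{equation}

{\em Step 3: an accessible point of $\Sigma$.} For nonreal $z$ in the unit disc, $\im z^{-1}$ has the opposite sign to $\im M_L$ and $\im M_R$. So the poles of $R$ in the disc are real, and each factor of $R$ has modulus at most $1+2/|\sin\re\phi|$.

We first dispose of the factor containing $M_*$. Orient the array so that $M_*=M_L$; then $c_i<\ga$ for $i<I$. Let $2\alpha\le\theta\le k/3$ and $0<z\le1$, and put $\tau=\ga/(\alpha z)$. Then $\theta=\ga/\tau+(k-\ga)\tau$, so $\tau\le1/2$. By induction on $i<I$,
\[ b_i\frac{u_{i+1}}{u_i}\ge\theta-\frac{c_i}\tau=b_i\tau+(\ga-c_i)(\tau^{-1}-\tau)\ge b_i\tau+1 . \]
Hence $0<M_*=z\tau u_{I-1}/u_I\le z(1-1/k)$, and this factor lies between $z^2/k$ and 1.

Suppose that the run is not isolated. Orient the array so that $M=M_L$, and let $2\le x\le2\cosh\vr'$, so that $\theta\le k/3$. All but at most $f$ of the indices below $I$ are initial or oscillatory. With $K=\La(1+f)$, Lemma \ref{seq} and (\ref{weyl}) therefore give
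\begin{equation}\label{lip}
|M'|\le e^{O(K)}(1+M^2).
\end{equation}
The poles of $R$ in this range are the solutions of $M=z^{-1}$, and they interlace the poles of $M$. There are $O(\La^2)$ of them. By Lemma \ref{count} and the choice of $\vr$, one of them lies at $\phi_0=\mathrm i\vr_0$ with $e^{-O(\La)}\le\vr_0\le\vr$. By (\ref{lip}), its residue in the variable $\phi$ has modulus at least $e^{-O(K)}$. Also $\arctan M$ is $e^{O(K)}$-Lipschitz between poles of $M$, so the other poles of $R$ in the range are at distance at least $e^{-O(K)}$ from it.

Let $\Omega$ be the half-disc $|\phi|<\vr'$, $\im\phi>0$, with base point $\phi_0$. It contains $O(\La^3)$ poles of $R$. At each of them other than $\phi_0$, the Green function with singularity at the base point is $O(K)$.

If the run is isolated, let $\Omega$ be the disc $|z|<1$, with base point $0\in\Sigma$. By (\ref{weyl}) we have $R\sim c'z^4$ at $0$, and $|c'|\ge\alpha^{-4}$ because $\alpha^2$ and the $\beta_i$ are integers. For $|x|\ge2$ the function $M$ has $O(\La^2)$ poles and $M_*$ has none. So $R$ has $O(\La^2)$ poles in $\Omega$. By (\ref{weyl}) they have $|z|\ge e^{-O(\La)}$, and the Green function at each is $O(\La)$.

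{\em Step 4: conclusion.} In both cases the conformal radius at the base point is $e^{O(\La)}$. The harmonic measure $\nu$ at that point has density at most $e^{O(\La)}$. By the Poisson kernel, the part of the boundary with $\phi\in[-\si,\si]$ has measure
\[ \nu_0\gg\La^{-1}(1+\vr/\si)^{-1}. \]
The functions $\dist(z,\Sigma)^{-1/4}$ and $|R|^{1/8}$ have integrals at most $e^{O(\La)}$ along the boundary. By concavity of the logarithm, $\log^+(1/\dist(z,\Sigma))$ and $\log^+|R|$ have $\nu$-averages $O(\La)$, both on the whole boundary and on the part just described.

Apply the Poisson--Jensen formula to $R$ at the base point. By Step 3, the sum of the Green function over all other zeros and poles of $R$ in $\Omega$ is at most $h^{o(1)}(1+f)$. Now apply the same formula to $W$. Using (\ref{upper}), (\ref{pole}) and (\ref{arc}), we get
\[ -h^{o(1)}\le\nu_0\big(-\eta B/\La+h^{o(1)}P\big)+h^{o(1)}(1+f), \]
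which is the required bound.
\end{proof}

To use this proposition we need eigenvalues of small degree. For late runs they come from the next lemma.

\begin{lemma}\label{degree}
Suppose that the run is late, that $2\le\ga\le h^{0.49}$, and that
\[ T_\ga:=\sum_{\ga_i>\ga}\sqrt{\ga/(\ga_i-\ga)}\le h^{1+o(1)}. \]
Then all eigenvalues $\alpha x_0$ with $2-h^{-1/2}\le x_0<2$ have degree at most $h^{o(1)}$.
\end{lemma}

\begin{proof}
Put $\cW_0=\cW(x_0)$ and $\delta=\La^2/h$. By Lemma \ref{seq} we have $\cW_0\ge1.3^{2h}$, whereas eigenvalues with $|\theta|\le2\sqrt q$ have weight at least $e^{-O(\La)}$. By Lemma \ref{grow}, eigenvalues $2\sqrt q\le\theta\le\theta'$ satisfy $w_{\theta'}/w_\theta\le e^{O(\La)}(\theta/\theta')^{2h}$. So every conjugate is of the form $\pm\alpha x$, where $\alpha x$ is an eigenvalue of weight $1/\cW_0$ and $|x-x_0|\le\delta$.

By Lemma \ref{count}, only $h^{o(1)}$ of these $x$ are at least 2. The others are zeros of
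\[ H(x)=(4-x^2)\Pi_R(x)\big(\cW(x)-\cW_0\big). \]
By Lemma \ref{seq}(i), the poles of $M_R$ are at distance $\gg1/\ga$ from $x_0$. By (\ref{phase}) and (\ref{weight}), $(4-x^2)\Pi_R\cW$ is a quadratic form in $y_{I-1},y_I$ plus a multiple of $y_I^2M_L'$. Its coefficients are analytic and at most $e^{O(\La)}$ in modulus for $|x-x_0|\le11\delta$.

For real $x\in[x_0-\delta,x_0]$, Lemma \ref{grow} gives
\begin{equation}\label{real}
\sum_{i\le I}y_i(\alpha x)^2\le e^{O(\La)}(x/x_0)^{2h}\cW_0 .
\end{equation}
At $x=x_0-\delta$ the right side is at most $e^{-\La^2+O(\La)}\cW_0$. Since $\Pi_R\ge(4-x^2)/4$, it follows that $|H(x_0-\delta)|\ge e^{-O(\La)}\cW_0$.

We claim that, for $\xi\ge1/h$, the polynomial $y_I(\alpha x)$ has at most $h^{1+o(1)}\xi$ zeros within distance $\xi$ of $x_0$. This is trivial for $\xi\ge1$. Otherwise use Lemma \ref{count} and Proposition \ref{early}. Indices with $\ga_i>\ga$ contribute $O(T_\ga\xi)$, and the early run of size $\ga$ contributes $O(h^{1/4}\sqrt\xi)$. An index with $\ga_i<\ga$ contributes nothing unless $\xi\gg(\ga-\ga_i)/\ga$, so such indices contribute $O((h+h^{1/4}\ga\La)\xi)$ in all. This proves the claim, and the same holds for $y_{I-1}$.

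Thus each of these two polynomials has $h^{o(1)}$ zeros within $22\delta$ of $x_0$, and its other zeros satisfy $\sum\delta/|x_0-x_m|\le h^{o(1)}$. Its maximum modulus on the disc $|x-x_0|\le11\delta$ is therefore at most $\exp(h^{o(1)})$ times that on $[x_0-\delta,x_0]$. Now $y_I^2M_L'$ is a multiple of the Wronskian of the two polynomials. So (\ref{real}) and Cauchy's estimates give $|H|\le\exp(h^{o(1)})\cW_0$ for $|x-x_0|\le10\delta$. By Jensen's formula at $x_0-\delta$, the function $H$ has at most $h^{o(1)}$ zeros with $|x-x_0|\le\delta$.
\end{proof}

\section{Proof of Theorem}

We prove the following more general statement, which allows a tail.

\begin{theorem}\label{strong}
There is an absolute constant $C$ such that every bipartite distance-regular graph with valency $k\ge3$, head $h$ and tail $t$ satisfies
\[ h\le\max\{(\log k)^C,\ t^2\}. \]
\end{theorem}

\noindent Since $\log k\ge\log3>1$, Theorem \ref{main} follows from this and Proposition \ref{diam} on enlarging $C$.

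\lead{Proof of Theorem \ref{strong}:} If no such $C$ exists, there is a sequence of graphs satisfying (\ref{regime}) and $t<\sqrt h$. By averaging over the real interval $[h^{0.48},2h^{0.48}]$, we can choose $\Gamma$ in it with
\[ \sum_{\ga_i>\Gamma}\sqrt{\Gamma/(\ga_i-\Gamma)}=O(D). \]
Call a run {\em long} if its size lies in $[2,\Gamma]$ and its length is at least $h^{0.51}$. By Propositions \ref{diam} and \ref{early}, long runs are late.

Consider a long run, of size $\ga$ and length $\ell$. Suppose that at most one long run has larger size, and that such a run, if present, has length less than $h^{3/4}$. Then
\[ T_\ga=O\big(D+h^{0.51}\Gamma+h^{3/4}\sqrt\Gamma\big)\le h^{1+o(1)} . \]
So Lemma \ref{degree} applies, and $\vr\ge h^{-1/2-o(1)}$ by (\ref{Phi}). Take $\si=\min(\vr,h^{-1/4})$, and note that $\si^2=o(1/\ga)$. In the range $|x-2|\le100\si^2$ the function $M_R$ has no poles. By Lemma \ref{count} and Proposition \ref{early}, the number of poles of $M_L$ there is
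\[ O(\si^2T_\ga+h^{1/4}\si+\La)=O(\Phi(\si)+\La)=O(\La^2). \]
We may thus take $P=\La^3$ in Lemma \ref{good}. A good interval yields $\gg\ell\si/\La^5\ge h^{0.01-o(1)}$ eigenvalues, all of degree at most $h^{o(1)}$. If $\si=\vr$, then $f=0$ by (\ref{f}), and this contradicts Proposition \ref{trans}. Hence $\si=h^{-1/4}<\vr$, and Proposition \ref{trans} together with (\ref{f}) gives
\begin{equation}\label{len}
\ell\le h^{1/2+o(1)}\vr\sqrt\ga .
\end{equation}

\lead{Case 1:} The long run of largest size has length at least $h^{3/4}$.

For this run (\ref{len}) gives $\ell\le h^{0.74+o(1)}$, a contradiction.

\lead{Case 2:} There are at least two long runs, and the one of largest size has length less than $h^{3/4}$.

Consider the long run of second largest size. The run of largest size contributes to its sum (\ref{Phi}), so
\[ \La^2\gg\Phi(\vr)\gg h^{0.51}\min\big(\vr^2\sqrt{\ga/\Gamma},\ \Gamma^{-1/2}\big). \]
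The minimum must be the first term. Hence $\vr^2\ga\le h^{-0.03+o(1)}$, and (\ref{len}) gives $\ell\le h^{1/2}$, a contradiction.

\lead{Case 3:} There is at most one long run, and no long run has length $h^{3/4}$ or more.

In this case
\[ T:=\sum_{\ga_i\ge2}\ga_i^{-1/2}=O\big(D/\sqrt\Gamma+h^{0.51}\sqrt\Gamma+h^{3/4}\big)\le h^{0.76+o(1)}. \]
Apply Section 5 to the head, with $\si=h^{-0.22}$. By Lemma \ref{count} there are $O(T\si^2+t\si+\La)$ poles with $|x-2|\le100\si^2$. We may take $P=h^{0.33}$, and then $r=h^{-0.55-o(1)}$. Let $\mathcal G$ be the set of eigenvalues that come from good intervals. Each good interval gives $\asymp hr$ of them, and $|\mathcal G|\asymp h\si=h^{0.78}$.

For the head we have $M_L=k/(qx)$, and (\ref{weight}) becomes
\[ \frac1{w_\theta}=\frac{\pi N'(\phi)}{2kq}\Big(\frac{(k-2)^2}{\sin^2\phi}+4q\Big). \]
So $w_\theta\asymp\si^2/h$ on $\mathcal G$. The logarithm of the bracket decreases at a rate $\asymp1/\si=h^{0.22}$. For $\phi,\phi'$ in good intervals, Lemma \ref{good} gives
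\[ |\log N'(\phi)-\log N'(\phi')|=O\big(|\phi-\phi'|/(hr^2)\big)\le h^{0.1+o(1)}|\phi-\phi'| . \]
Here we use the bound on $N''$ when $|\phi-\phi'|\le r/4$, and the bound on $N'$ otherwise. The members of $\mathcal G$ therefore have distinct weights, and no two of them are conjugate.

We next show that only $O(h\si)$ eigenvalues have weight $\asymp\si^2/h$. Let $\Theta$ be the set of eigenvalues with $|x|\le2+h^{-1/2}$. For $\theta\notin\Theta$, Lemma \ref{seq}(i) gives $w_\theta y_i^2\le(y_i/y_h)^2\le h^{-10}$ for $0\le i\le h-h^{0.6}$. Taking $i=0$ shows that these eigenvalues have too small a weight. It also follows that the numbers $\mu_\theta=w_\theta\sum_{i=1}^hy_i(\theta)^2\le1$ satisfy
\[ \sum_{\theta\in\Theta}\mu_\theta\ge h-h^{0.6}-2 . \]
By Lemma \ref{count}, $|\Theta|\le h+t+O(T+\La)$. Hence all but $h^{0.76+o(1)}$ members of $\Theta$ have $\mu_\theta\ge1/2$.

For $|x|<2$, (\ref{sine}) gives $\mu_\theta\le2hw_\theta/\sin^2\phi$. So a member of $\Theta$ with $\mu_\theta\ge1/2$ and $w_\theta=O(\si^2/h)$ has $|x|=2+O(\si^2)$. By Lemma \ref{count} there are $O(h\si)$ such eigenvalues, as required.

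The degrees of the members of $\mathcal G$ thus add up to $O(|\mathcal G|)$, so at least half of them are $O(1)$. Some good interval then yields $\gg hr=h^{0.45-o(1)}$ eigenvalues of bounded degree. But $f$ and $\vr$ are at most $h^{o(1)}$, so Proposition \ref{trans} allows only $h^{0.33+o(1)}$. This contradiction completes the proof. \qed

\section{Consequences}

Theorem \ref{strong} shows that the graphs it covers cannot be very sparse. Let $d_j$ be the electric resistance between two vertices at distance $j$.

\begin{proposition}
There is an absolute constant $c>0$ with the following property. Every sufficiently large bipartite distance-regular graph with $k\ge3$, girth at least 14 and $t^2<h$ satisfies
\[ k\ge\exp\big((\log n)^c\big)\qquad\text{and}\qquad \frac{d_D}{d_1}\le1+\exp\big(-(\log n)^c\big). \]
\end{proposition}

\begin{proof}
Theorem \ref{strong} and Proposition \ref{diam} give $D\le(\log k)^{O(1)}$. Since $n\le k^{D+1}$, the first inequality follows. By \cite[Section 3]{MK}, $d_D/d_1$ is the sum of the $D$ Biggs potentials divided by the first of them. The potentials decrease, and the second is less than $1/b_1$ times the first. Hence $d_D/d_1\le1+(D-1)/(k-1)$, which gives the second inequality after decreasing $c$.
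\end{proof}

\noindent On a distance-regular graph the hitting times of simple random walk are proportional to the resistances. So any two hitting times between distinct vertices agree to within the same factor.

The assumption on the tail was used only in Case 3. A long tail produces its own eigenvalues in $[-2\sqrt q,2\sqrt q]$. These are too numerous for the choice of $P$ made there, and they may be conjugate to the members of $\mathcal G$. Removing the assumption would require a way past both of these difficulties.

\begin{thebibliography}{99}

\bibitem{BDKM} S. Bang, A. Dubickas, J. H. Koolen and V. Moulton, There are only finitely many distance-regular graphs of fixed valency greater than two, {\em Adv. Math.} 269 (2015), 1--55.

\bibitem{BI} E. Bannai and T. Ito, On distance-regular graphs with fixed valency, III, {\em J. Algebra} 107 (1987), 43--52.

\bibitem{BP} E. Bombieri and J. Pila, The number of integral points on arcs and ovals, {\em Duke Math. J.} 59 (1989), 337--357.

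\bibitem{BCN} A. E. Brouwer, A. M. Cohen and A. Neumaier, {\em Distance-Regular Graphs}, Springer, 1989.

\bibitem{Ch} K. Chen, Diameter bounds and finiteness of graphs from local intersection data, arXiv:2610.36620.

\bibitem{DKT} E. R. van Dam, J. H. Koolen and H. Tanaka, Distance-regular graphs, {\em Electron. J. Combin.}, Dynamic Survey DS22 (2016).

\bibitem{Iv} A. A. Ivanov, Bounding the diameter of a distance-regular graph, {\em Soviet Math. Dokl.} 28 (1983), 149--152.

\bibitem{MK} G. Markowsky and J. Koolen, A conjecture of Biggs concerning the resistance of a distance-regular graph, arXiv:1006.2687.

\bibitem{Ma} D. Masser, Rational values of the Riemann zeta function, {\em J. Number Theory} 131 (2011), 2037--2046.

\bibitem{T1} P. Terwilliger, The diameter of bipartite distance-regular graphs, {\em J. Combin. Theory Ser. B} 32 (1982), 182--188.

\bibitem{T2} P. Terwilliger, Eigenvalue multiplicities of highly symmetric graphs, {\em Discrete Math.} 41 (1982), 295--302.

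\bibitem{Wi} A. J. Wilkie, Rational points on definable sets, in {\em O-Minimality and Diophantine Geometry}, London Math. Soc. Lecture Note Ser. 421, Cambridge University Press, 2015.

\end{thebibliography}

\end{document}
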